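# The spin network–Ising duality for quantum spin networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom, Costantino and Livine showed that the generating series of classical spin networks on a planar trivalent graph is the inverse square of the Ising partition function. They asked whether a deformation of the Ising model plays the same role for quantum spin networks. We construct such a deformation and prove the duality for all $q$ and all knotted trivalent graphs. We deduce two results that involve only the ordinary Ising model. At every root of unity, a quantum spin network evaluation factors into an evaluation with bounded colours and a coefficient of the inverse Ising partition function. Moreover, every Taylor coefficient of the generating series at a root of unity is a rational function. At roots of odd order its denominator is an explicit power of the Ising partition function.

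## 1. Introduction

### 1.1 Notation

Put $q=A^2$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$. We use the Kauffman bracket, with loop value $-[2]$, and the Jones–Wenzl projectors [KL].

Let $G$ be a framed graph in $\mathbb R^3$, given by a blackboard-framed diagram. Its vertices have valence 2 or 3, and its edge set is $\mathsf E$. An *angle* is a pair of half-edges at a vertex.

A colouring $n\in\mathbb N^{\mathsf E}$ replaces each edge $e$ by $n_e$ parallel strands carrying a projector. It is *admissible* if at each vertex the strands can be joined by disjoint arcs, with $n_\alpha\ge0$ arcs at the angle $\alpha$. The standard evaluation is
$$
J_n(A)=\frac{\prod_e [n_e]!}{\prod_\alpha [n_\alpha]!}\times(\text{Kauffman bracket of the coloured graph}),
$$
with $J_n=0$ if $n$ is not admissible. Define
$$
Z_A(Y)=\sum_n J_n(A)\,Y^n,\qquad P(Y)=\sum_\gamma(-1)^{\mathrm{cr}(\gamma)}\prod_{e\in\gamma}Y_e .
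$$
Here $\gamma$ runs over the even subgraphs of $G$, and $\mathrm{cr}(\gamma)$ counts the crossings with both strands in $\gamma$. Its parity does not depend on the diagram.

For planar $G$ all signs are $+$, and the Ising partition function with couplings $y_e$ equals $2^{\#\text{vertices}}\prod_e\cosh y_e\cdot P(\tanh y)$.

### 1.2 Previous results

For planar $G$, Westbury [W] proved
$$
Z_1(Y)=P(Y)^{-2}.\tag{1}
$$
The main theorem of Bonzom, Costantino and Livine [BCL] expresses (1) as a duality with the Ising model and derives it from a cancellation between bosons and fermions. See also [DH] for the square lattice.

Formula (1) has been extended to non-planar graphs [GV1], to holonomies [CM] and to higher valence [FH]. It has also led to geometric formulas for Ising zeros [BL, L]. All these results concern $q=1$. The existence of a $q$-deformation is asked in the concluding section of [BCL].

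For $q\ne1$, the strongest related results known to me are the following.

* Costantino [C] proved that $J_n\in\mathbb Z[A^{\pm1}]$.
* Garoufalidis and van der Veen [GV2] studied a ray of colourings $k\mapsto kn$ at a fixed root of unity. They proved that the one-variable generating series of the evaluations, and of their $q$-derivatives, are $G$-functions.
* They also found generating series in $q$-commuting variables for planar *oriented* graphs coloured by flows [GV3]. A general spin network colouring is not a flow.
* Huynh and Lê [HL] wrote each coloured Jones polynomial of a *knot* as an evaluation of an inverse quantum determinant.

### 1.3 New results

In §2 we define an Ising model with $q$-commuting Boltzmann weights on a diagram of $G$. It has a partition function $\mathbf P(Y)$, a polynomial with coefficients in an explicit algebra $\mathcal A$. The algebra carries an explicit linear functional $\langle\cdot\rangle$.

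**Theorem 1 (quantum duality).** For every $G$,
$$
Z_A(Y)=\big\langle\,\mathbf P(Y)^{-2}\,\big\rangle\qquad\text{in }\mathbb Z[A^{\pm1}][[Y]].
$$

At $A=1$, the algebra is commutative, $\langle\cdot\rangle$ is a ring homomorphism, and $\langle\mathbf P\rangle=P$. So Theorem 1 contains (1). It also contains Costantino's integrality theorem.

The next two theorems do not mention $\mathcal A$. Write $1/P(Y)=\sum_t p_tY^t$ and $Y^r=(Y_e^r)_e$. An admissible colouring is *$r$-admissible* if $\sum_\alpha n_\alpha\le r-2$ at every vertex. These are the finitely many colourings of the $SU(2)$ theory at level $r-2$.

**Theorem 2 (duality at roots of unity).** Let $\zeta\in\mathbb C$ be such that $\zeta^4$ has order $r\ge2$. For all $s\in\{0,\dots,r-1\}^{\mathsf E}$ and $t\in\mathbb N^{\mathsf E}$,
$$
J_{s+rt}(\zeta)=\varepsilon(s,t)\,J_s(\zeta)\,p_t,\qquad \varepsilon(s,t)^4=1,
$$
and $J_s(\zeta)=0$ unless $s$ is $r$-admissible. If $\zeta$ has odd order $r$, then $\varepsilon=1$, so that
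$$
P(Y^r)\,Z_\zeta(Y)=\sum_{s\ r\text{-admissible}}J_s(\zeta)\,Y^s .
$$

For example, at $\zeta=e^{2\pi i/3}$ this gives $Z_\zeta(Y)=P(Y)/P(Y^3)$ for every planar $G$. For links, Theorem 2 reduces to the familiar periodicity in the colours.

**Theorem 3 (rationality to all orders).** Let $\zeta$ be any root of unity, and expand $Z_{\zeta e^h}(Y)=\sum_{m\geq0} Z^{(m)}(Y)h^m$. Then every $Z^{(m)}$ is a rational function. Moreover:

1. If $\zeta=1$, then $P(Y)^{2m+2}Z^{(m)}(Y)$ is a polynomial.
2. If $\zeta$ has odd order $r\ge3$, then $P(Y^r)^{2m+1}Z^{(m)}(Y)$ is a polynomial.

Neither exponent can be lowered in general.

This replaces the $G$-function property along rays in [GV2] by rationality in all variables.

**Scope.** No finite model with scalar weights can give Theorem 1. Indeed, for real $q>1$ the theta-graph values $\pm[3k+1]!/[k]!^3$ grow like $q^{3k^2}$, so $Z_A$ diverges and cannot be a power of a polynomial. Our model depends on a diagram, although $\langle\mathbf P^{-2}\rangle$ does not. The proof cancels two bosons against two fermions, as in [BCL], but it uses a quantum group instead of a supercharge.

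**Sources of ideas.** The mechanism is Howe duality between $\mathfrak{sp}_2$ and $\mathfrak{so}_{2\ell}$, in diagrammatic form as in [RT, ST]. Group-like elements with $q$-commuting coefficients go back to Feigin; see [B]. The functional at a crossing is a form of the quantum Weyl element of Soibelman and of Kirillov–Reshetikhin [KR]. Operator weights at crossings appear in [HL]. Theorem 3 is analogous to Rozansky's theorem [R], with $P$ in place of the Alexander polynomial.

## 2. The quantum Ising model

### 2.1 Plat diagrams

A *plat diagram* has three layers:

* at the bottom, the vertices side by side with their legs pointing up;
* in the middle, a braid on $\ell=2|\mathsf E|$ strands;
* at the top, caps joining positions $(1,2),(3,4),\dots$

Thus each edge contains exactly one cap.

After subdividing edges, every $G$ has a plat diagram. Turn all legs upward, pull the vertices and local minima down over the rest of the diagram, pull the maxima up, and declare the minima to be bivalent vertices.

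Subdividing $e$ into $e',e''$ changes $Z_A$ and $P$ only by the substitution $Y_e=Y_{e'}Y_{e''}$. Theorems 2 and 3 for the subdivided graph therefore imply them for $G$. For rationality, take the part of degree zero in an identity "denominator $\times$ series $=$ numerator", where $\deg Y_{e'}=1=-\deg Y_{e''}$. From now on, fix a plat diagram.

### 2.2 Weights

All algebras in this section are over $\mathbb Z[A^{\pm1}]$.

**Nodes.** A *node* is a vertex or a cap. Its *states* are the even subsets of its legs, with the legs numbered from left to right. We order the states as $\emptyset<12$ or $\emptyset<12<13<23$.

To a node attach the quantum torus with basis $w^m$, $m\in\mathbb Z^{\text{states}}$, and set
$$
w^mw^{m'}=A^{\Omega(m,m')}w^{m+m'},\qquad \Omega(m,m')=\sum_{\alpha>\beta}(m_\alpha m'_\beta-m_\beta m'_\alpha),\qquad \langle w^m\rangle=1 .
$$
The weight of the state $\alpha$ is the corresponding generator $w_\alpha$. Thus $w_\alpha w_\beta=q\,w_\beta w_\alpha$ for $\alpha>\beta$.

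**Crossings.** A braid crossing has sign $\epsilon=\pm1$ if it equals $A^{\epsilon}(\text{identity})+A^{-\epsilon}(\text{cup-cap})$. To it attach the algebra $\mathcal O$ of quantum $2\times2$ matrices, with relations
$$
ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad bc=cb,\quad da-ad=(q-q^{-1})bc .
$$
The quantum determinant $\delta=ad-q^{-1}bc=da-q\,bc$ is central. The weights are:

| lower arms → upper arms | 00→00 | 10→10 | 01→10 | 10→01 | 01→01 | 11→11 |
|---|---|---|---|---|---|---|
| weight | $1$ | $a$ | $b$ | $c$ | $d$ | $\delta$ |

Use the basis $a^ib^jc^kd^l$ of $\mathcal O$ if $\epsilon=1$, and the basis $d^lb^jc^ka^i$ if $\epsilon=-1$. The functional vanishes on basis elements containing $a$ or $d$, and
$$
\langle b^jc^k\rangle=A^{-\epsilon jk}.
$$

**Partition function.** Let $\mathcal A$ be the tensor product of all these algebras, with the product functional. Cut the diagram into segments at its nodes and crossings. A *configuration* $\gamma$ is a set of segments that gives a state at each node and one of the six listed patterns at each crossing.

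Let $W(\gamma)$ be the product of the local weights, and let $Y^\gamma$ be the product of the $Y_e$ over the occupied caps. Define
$$
\mathbf P(Y)=\sum_\gamma W(\gamma)\,Y^\gamma .
$$
Its constant term $W(\emptyset)$ is invertible, so $\mathbf P^{-2}\in\mathcal A[[Y]]$.

The configurations using no weight $a$ or $d$ are exactly the even subgraphs of $G$. At $A=1$, the functional is the homomorphism $w_\alpha,b,c\mapsto1$ and $a,d\mapsto0$. It sends $\delta$ to $-1$ and $\mathbf P$ to $P$.

### 2.3 A projection

Let $\mathcal T\subset\mathcal A$ be generated by all the $w^m$, $b$ and $c$. Let $\pi:\mathcal A\to\mathcal T$ be the projection that kills the basis elements containing some $a$ or $d$.

Then $\langle u\rangle=\langle\pi u\rangle$, and $\pi$ is left $\mathcal T$-linear. It kills $a\mathcal A+\mathcal Ad$ at a positive crossing, and $d\mathcal A+\mathcal Aa$ at a negative one. Inserting the central element $\delta$ in the middle of a basis element gives
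$$
\pi(\delta u)=-q^{-\epsilon}\,bc\,\pi(u).\tag{2}
$$
By induction on $j$ we also have
$$
da^j-a^jd=q^{-1}(q^{2j}-1)\,a^{j-1}bc,\qquad d^ja-ad^j=q^{-1}(q^{2j}-1)\,bc\,d^{j-1}.\tag{3}
$$

## 3. Bosons and fermions

In §§3–4 we work over $\mathbb K=\mathbb Q(A)$. We call the $\ell$ braid positions *lanes*.

### 3.1 Modules of level $N$

Let $\beta_0=(1,1,0,\dots,0)\in\mathbb Z^\ell$. For $1\le i<\ell$, let $\beta_i$ have entries $-1,1$ in positions $i,i+1$ and zeros elsewhere. These vectors are linearly independent.

A *module of level $N\in\mathbb Z$* is a graded space $M=\bigoplus_{k\in\mathbb N^\ell}M_k$ with finite-dimensional pieces and $M_0=\mathbb Kv$. It carries operators $F_i,E_i$ of degrees $\beta_i,-\beta_i$, for $0\le i<\ell$, such that
$$
E_iF_j-F_jE_i=\delta_{ij}[H_i].\tag{4}
$$
On $M_k$ we put $H_0=N-k_1-k_2$ and $H_i=k_i-k_{i+1}$ for $i\geq 1$. Let $v^*$ be the covector that extracts the coefficient of $v$.

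**Lemma 4.** Let $X$ be a word in the $E_i$, the $F_i$ and the projections onto graded pieces. Then $v^*Xv$ depends only on $X$ and $N$, not on $M$.

*Proof.* Each projection acts as $0$ or $1$, according to the degree of the subword to its right. Use (4) to move the $E_i$ to the right. Finally, $E_iv=0$ and $v^*F_i=0$, because $-\beta_i\notin\mathbb N^\ell$. ∎

On $M\otimes M'$, let each $X\in\{E_i,F_i\}$ act as $X\otimes A^{H_i}+A^{-H_i}\otimes X$. This gives a module of level $N+N'$. The mixed terms in (4) cancel because $F_j$ changes $H_i$ by $-\beta_i\cdot\beta_j$, which is symmetric in $i,j$.

Write $X^{(m)}=X^m/[m]!$. If $u,u'$ have $H_i$-eigenvalues $\eta,\eta'$, the $q$-binomial theorem gives
$$
X^{(m)}(u\otimes u')=\sum_{j+j'=m}A^{j\eta'-j'\eta}\;X^{(j)}u\otimes X^{(j')}u' .\tag{5}
$$

The space $\mathbb K=\mathbb Kv$, with all operators zero, is a module of level $0$.

### 3.2 The fermionic module

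Let $\mathcal F$ have basis $e_I$, $I\in\{0,1\}^\ell$, with $e_I$ of degree $I$. Put $F_ie_I=e_{I+\beta_i}$ and $E_ie_I=e_{I-\beta_i}$, interpreted as zero if the index leaves $\{0,1\}^\ell$.

This is a module of level $1$. The case $i=j$ of (4) is immediate. For $i\ne j$, either $E_i$ and $F_j$ involve disjoint lanes, or they change some lane in the same direction. In the second case both products vanish.

### 3.3 The bosonic module

Let $\mathcal B_k$ be the skein space of the lower half-plane with $k_i$ endpoints in lane $i$ and a projector on each lane.

In the gap between lanes $i$ and $i+1$, define four operators $X_{\pm\pm}$. Each draws one arc across the gap, on top of the given skein, and then applies the projectors. The two signs describe the left and right ends of the arc:

* $+$ means that the end turns upward and is *added* to the lane;
* $-$ means that the end is joined to the nearest strand coming from below, which is *removed* from the lane.

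Each removal from a lane with $k$ strands carries a factor $[k]$.

For $i\geq1$, put $F_i=X_{-+}$ and $E_i=X_{+-}$ in gap $i$. Put $F_0=X_{++}$ and $E_0=X_{--}$ in gap $1$.

**Lemma 5.** $\mathcal B$ is a module of level $-2$. In gap $i$, the operator $X_{++}$ commutes with $E_i$ and $F_i$.

*Proof.* Suppose first that $E_i$ and $F_j$ act in different gaps. If they share a lane, then they both add to it or both remove from it, on opposite sides. The intermediate projector is absorbed by a larger one, so the operators commute.

Now consider two operators in the same gap. Their product has two arcs across the gap. Write it as $(\text{left half}\mid\text{right half})$.

For a lane that initially has $k$ strands, let $\Xi$ be the half "add, then remove" and $\Xi'$ the half "remove, then add", including their scalar factors. Let $C$ be the half that joins the two arcs to each other and leaves the lane untouched. Wenzl's recursion for the projector on $k+1$ strands says exactly that
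$$
\Xi=\Xi'+[k+1]\,C .
$$

Suppose the two operators have the same sign on one side. That half is then the same in both orders. So the commutator is a multiple of a diagram in which $C$ joins two adjacent strands of one projector, and it vanishes. This proves the second assertion, and also (4) for the pairs $(E_0,F_1)$ and $(E_1,F_0)$.

Finally, let the two lanes have $k$ and $l$ strands. Then $(\Xi'|C)=[k]$, $(C|\Xi')=[l]$ and $(C|C)=-[2]$. Hence, for $i\ge1$,
$$
E_iF_i-F_iE_i=(\Xi'|\Xi)-(\Xi|\Xi')=[k][l+1]-[k+1][l]=[k-l],
$$
while
$$
\begin{aligned}
E_0F_0-F_0E_0&=(\Xi|\Xi)-(\Xi'|\Xi')\\
&=[k][l+1]+[k+1][l]-[2][k+1][l+1]=[-2-k-l].
\end{aligned}
$$
This proves (4). ∎

## 4. Proof of Theorem 1

We attach a series $\mathbf Z_M\in(\mathcal A\otimes\mathbb K)[[Y]]$ to every module $M$. It is built from one operator for each node and each crossing, with coefficients in the algebra of that node or crossing.

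Call a family of such operators $(T_M)$ *multiplicative* if $T_{M\otimes M'}=T_M\otimes T_{M'}$. Here the coefficients of $T_M$ are multiplied on the left of those of $T_{M'}$.

### 4.1 The operators

**Shifts.** If lane $i+1$ is empty, the operator $F_i^{(k_i)}$ on $M_k$ moves the contents of lane $i$ to lane $i+1$. If lane $i$ is empty, $E_i^{(k_{i+1})}$ moves the contents of lane $i+1$ to lane $i$.

Since degrees are nonnegative, only one term of (5) survives, and its exponent is zero. So shifts are multiplicative. On $\mathcal B$ and $\mathcal F$ they simply relabel the lanes.

**Vertices.** Starting from $v$, we create the vertices from right to left. For each vertex, first shift the existing contents to the right by its valence. Then apply
$$
\sum_m w^{(N-|m|,\,m)}X_m ,\qquad |m|=\sum_\alpha m_\alpha .
$$
Here $m$ assigns a natural number to each angle of the vertex, and $N-|m|$ is the $\emptyset$-component of the exponent. For valence 2 and 3 respectively,
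$$
X_m=F_0^{(m_{12})},\qquad X_m=F_0^{(m_{12})}F_1^{(m_{23})}F_2^{(\sigma)}F_0^{(\sigma)},\quad\text{where }\sigma=m_{13}+m_{23}.
$$

To check multiplicativity, apply (5) to each factor. Write $x\wedge y=xy'-x'y$, where primes refer to $M'$. In the trivalent case, the four factors contribute, from right to left, the exponents
$$
\sigma\wedge N,\qquad 0,\qquad m_{23}\wedge\sigma,\qquad m_{12}\wedge(N-\sigma).
$$
With $m_\emptyset=N-|m|$, their sum is
$$
\sigma\wedge(m_\emptyset+m_{12})+m_{23}\wedge m_{13}+m_{12}\wedge m_\emptyset .
$$
This is the form $\Omega$, as required. The bivalent case is the case $\sigma=0$.

**Caps.** We close the caps from left to right. For the cap of $e$ and each $y\ge0$, project onto $k_1=k_2=y$, apply $E_0^{(y)}$, and shift two lanes to the left. Multiply by $Y_e^y\,w^{(N-y,y)}$ and sum over $y$.

A term of (5) survives only if both tensor factors have their first two lanes emptied. Its exponent is $y\wedge(N-2y)=y\wedge(N-y)$, which again is $\Omega$. So this operator is multiplicative.

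**Crossings.** For $i\ge 1$, the operators $E_i,F_i,A^{\pm k_i},A^{\pm k_{i+1}}$ give an action of $U=U_q(\mathfrak{gl}_2)$. Under it, $M$ is a sum of finite-dimensional modules with weights in $\mathbb N^2$. We use two standard facts [K, KS].

* Let $V$ be the two-dimensional module, with $Fe_1=e_2$ and $Ee_2=e_1$. Its matrix coefficients $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ generate a copy of $\mathcal O\otimes\mathbb K$ inside $U^*$. For our coproduct, the vector $e_1\otimes e_2-q^{-1}e_2\otimes e_1$ spans a one-dimensional module, whose matrix coefficient is $\delta$.
* Every finite-dimensional module with weights in $\mathbb N^2$ is a direct sum of modules $\delta^j\otimes V_m$ with $j,m\ge0$. Here $V_m\subset V^{\otimes m}$ has a basis $v_{x,y}$, $x+y=m$, with $Fv_{x,y}=[x]v_{x-1,y+1}$ and $Ev_{x,y}=[y]v_{x+1,y-1}$.

Hence there is a unique matrix $g_M$ with entries in $\mathcal O\otimes\mathbb K$ whose value at each $u\in U$ is the action of $u$ on $M$. This is the operator of a crossing between lanes $i$ and $i+1$. It is multiplicative because the product in $U^*$ is dual to the coproduct.

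**The series.** Define
$$
\mathbf Z_M=v^*\,(\text{caps})(\text{crossings})(\text{vertices})\,v .
$$
Crossings preserve $\sum_i k_i$, so each coefficient in $Y$ is a finite sum.

### 4.2 The cancellation

**Proposition 6.** $\mathbf Z_{\mathcal B}\,\mathbf P^2=1$.

*Proof.* Each operator is multiplicative, and the algebras of different nodes and crossings commute. Therefore $\mathbf Z_{M\otimes M'}=\mathbf Z_M\mathbf Z_{M'}$.

Next, $\mathbf Z_M$ depends only on the level. To see this, extract the coefficient of a monomial in $Y$ and the $w$'s. Then evaluate each copy of $\mathcal O\subset U^*$ at an element of $U$. The result is a linear combination of the numbers in Lemma 4, and these evaluations determine $\mathbf Z_M$.

On $\mathcal F$, the node operators have nonzero terms only for $|m|\le1$ and $y\le1$. Their entries, and those of $g_{\mathcal F}$, are the weights of §2.2. Thus $\mathbf Z_{\mathcal F}=\mathbf P$.

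The module $\mathcal B\otimes\mathcal F\otimes\mathcal F$ has level $-2+1+1=0$. Hence $\mathbf Z_{\mathcal B}\mathbf P^2=\mathbf Z_{\mathbb K}=1$. ∎

### 4.3 The bosonic side

**Lemma 7.** At a crossing of sign $\epsilon$, the operator $\langle g_{\mathcal B}\rangle$ is the coloured crossing of sign $\epsilon$.

*Proof.* By the fusion formula [KL], $\mathcal B$ is spanned by skeins of the following form. Take a skein with a single projector on $m$ strands in place of lanes $i,i+1$. Split these strands into $x$ strands for lane $i$ and $y$ strands for lane $i+1$. Then apply $X_{++}^j$.

Fix the underlying skein and $j$, and let $(x,y)$ vary. These vectors transform as the basis $v_{x,y}$ of $\delta^j\otimes V_m$. This is clear for $j=0$, and follows for all $j$ from Lemma 5.

Put $k=x+j$ and $l=y+j$. By the twist formula for a trivalent vertex [KL], the coloured crossing sends $v_{x,y}$ to $v_{y,x}$ multiplied by
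$$
(-1)^jA^{\epsilon(m(m+2)-k(k+2)-l(l+2))/2}=(-q^{-\epsilon})^j\,q^{\epsilon xy}\,A^{-\epsilon kl}.\tag{6}
$$

We now compute $\langle g\rangle$. By (5), inside $V^{\otimes m}$ we have
$$
v_{x,y}=A^{-xy}\frac{[x]![y]!}{[m]!}\sum_\omega q^{\mathrm{inv}(\omega)}\,e_{\omega_1}\otimes\dots\otimes e_{\omega_m}.
$$
Here $\omega$ runs over the words with $x$ letters $1$ and $y$ letters $2$, and $\mathrm{inv}(\omega)$ counts the pairs in which a $2$ precedes a $1$. The prefactor is symmetric in $x,y$.

For $\epsilon=1$, read the coefficient of $v_{x',y'}$ in $g\,v_{x,y}$ at the word $1^{x'}2^{y'}$. Each term is a word in $a,b$ followed by a word in $c,d$. The projection $\pi$ kills it unless $\omega=2^{x'}1^{y'}$.

For $\epsilon=-1$, read the coefficient at $2^{y'}1^{x'}$, a word with $x'y'$ inversions. Now only $\omega=1^{y'}2^{x'}$ survives.

In both cases,
$$
\pi(g)\,v_{x,y}=q^{\epsilon xy}\,b^yc^x\,v_{y,x}\qquad\text{on }V_m.
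$$
By (2), the factor on $\delta^j\otimes V_m$ is $(-q^{-\epsilon})^jq^{\epsilon xy}b^lc^k$. Applying $\langle\cdot\rangle$ gives (6). ∎

On $\mathcal B$, the operator $X_m$ creates the vertex with $m_\alpha$ arcs at each angle $\alpha$. In the trivalent case its scalar factor is
$$
\frac1{[m_{12}]!}\cdot\frac{[\sigma]!}{[m_{13}]![m_{23}]!}\cdot\frac1{[\sigma]!}=\prod_\alpha\frac1{[m_\alpha]!},
$$
and in the bivalent case it is $1/[m_{12}]!$. The operator $E_0^{(y)}$ closes a cap of colour $y$ with factor $[y]!^2/[y]!=[y]!$.

Since $\langle w^m\rangle=1$, Lemma 7 now gives $\langle\mathbf Z_{\mathcal B}\rangle=Z_A(Y)$. By Proposition 6, $\mathbf Z_{\mathcal B}=\mathbf P^{-2}$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 A Frobenius identity

**Proposition 8.** If $q^2$ is a primitive $r$-th root of unity, then
$$
\mathbf P^r=\sum_\gamma W(\gamma)^r\,Y^{r\gamma}.
$$

*Proof.* At first let $A$ be generic. Let $\sum_I\Phi_Ie_I$ be the state of $\mathcal F$ at any stage of §4.1 after all vertices have been created. Only $I$ with an even number of ones occur. We claim that
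$$
\Phi_{I'}\Phi_I=q\,\Phi_I\Phi_{I'}\qquad\text{whenever }I'=I+\beta_i .\tag{7}
$$

By multiplicativity, $\sum_{I,J}\Phi_I\Phi_J\,e_I\otimes e_J$ is the corresponding state of $\mathcal F\otimes\mathcal F$. It therefore lies in $S\otimes\mathcal A[Y]$, where $S$ is the submodule generated by $v\otimes v$.

By (4), $S$ is spanned by words in the $F_j$ applied to $v\otimes v$. Hence $\dim S_0=\dim S_{\beta_0}=1$.

Since $S$ is finite-dimensional, the representation theory of $U_q(\mathfrak{sl}_2)$ shows that $\dim S_k$ is invariant under $k\mapsto k+H_j\beta_j$. These maps are the adjacent transpositions of coordinates and the map $(k_1,k_2)\mapsto(2-k_2,2-k_1)$.

For even $I$, they carry $2I$ to $0$, using $(2,2)\mapsto(0,0)$. They also carry $I+I'$, which has exactly two entries equal to $1$, to $\beta_0$, using $(2,1)\mapsto(1,0)$.

It follows that $e_I\otimes e_I\in S$, and that $S_{I+I'}$ is spanned by
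$$
F_i(e_I\otimes e_I)=A\,e_{I'}\otimes e_I+A^{-1}e_I\otimes e_{I'} .
$$
This proves (7). Since $\mathcal A$ is free over $\mathbb Z[A^{\pm1}]$, we may now specialise $A$.

A crossing replaces pairs $(\Phi_I,\Phi_{I'})$ by $(a\Phi_I+b\Phi_{I'},\ c\Phi_I+d\Phi_{I'})$, and multiplies the other components by $1$ or $\delta$. A cap produces the components $w_\emptyset\Phi_I+Y_ew_{12}\Phi_{I'}$.

The new weights commute with the old components. So, by (7), each of these sums has the form $X+X'$ with $X'X=q^2XX'$. Consequently $(X+X')^r=X^r+X'^r$.

Thus the $\Phi_I^r$ obey the same recursion as the $\Phi_I$, with every weight and every $Y_e$ replaced by its $r$-th power. The initial nonzero $\Phi_I$ are products of one weight per vertex. The proposition follows. ∎

### 5.2 The shape of $\pi(\mathbf P^N)$

Let $n$ be admissible. At a node $\nu$, let $n_\nu$ be the list of angle colours; for the cap of $e$ this is just $n_e$. At a crossing $x$, let $k_x,l_x$ be the colours entering from the lower left and the lower right. Put
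$$
\mu_{N,n}=\prod_\nu w_\nu^{(N-|n_\nu|,\,n_\nu)}\prod_x b_x^{l_x}c_x^{k_x},\qquad \mathrm{wr}(n)=\sum_x\epsilon_xk_xl_x .
$$
Then $\langle\mu_{N,n}\rangle=A^{-\mathrm{wr}(n)}$.

For $N\in\mathbb Z$, expand $\mathbf P^N$ into products of terms $W(\gamma)Y^\gamma$ and $W(\emptyset)^{-1}$. In each product, every segment is used with some multiplicity. The relations of $\mathcal O$ are homogeneous for the four multiplicities at a crossing. So $\pi$ kills the product unless opposite arms have equal multiplicities at every crossing. In that case the multiplicities form an admissible colouring $n$, and the image is a scalar multiple of $\mu_{N,n}Y^n$.

This has two consequences. First, Theorem 1 becomes
$$
\pi(\mathbf P^{-2})=\sum_nJ_n\,A^{\mathrm{wr}(n)}\mu_{-2,n}\,Y^n .\tag{8}
$$
Second, $\pi(\mathbf P^{r-2})$ is supported on $r$-admissible colourings, since each of its $r-2$ factors uses at most one angle at each vertex.

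### 5.3 Factorisation

Set $A=\zeta$. Assume first that $r$ is even or that $q^r=1$. Then $q^{r^2}=1$ and $(-q)^r=-1$.

By (3), $a^r$ and $d^r$ commute up to sign with every generator. Hence $\pi(a^ru)=\pi(d^ru)=0$ for all $u$. Proposition 8 and (2) then give
$$
\pi(\mathbf P^ru)=W(\emptyset)^r\,R\;\pi(u),\qquad R=\sum_{\gamma\text{ even subgraph}}(-1)^{\mathrm{cr}(\gamma)}\rho_\gamma\,Y^{r\gamma}.
$$
Here, for an admissible colouring $t$, we put $\hat t_\nu=(-|t_\nu|,t_\nu)$ and
$$
\rho_t=\prod_{\nu,\alpha}w_{\nu,\alpha}^{\,r\hat t_{\nu,\alpha}}\ \prod_xb_x^{\,rl_x(t)}c_x^{\,rk_x(t)} .
$$

The $r$-th powers of the generators of $\mathcal T$ commute, because $q^{r^2}=1$. So $\rho_t\rho_{t'}=\rho_{t+t'}$, and therefore $R^{-1}=\sum_tp_t\rho_tY^{rt}$. Taking $u=\mathbf P^{-2}$ gives
$$
\pi(\mathbf P^{-2})=\Big(\sum_tp_t\,\rho_t\,Y^{rt}\Big)\,T,\qquad T=W(\emptyset)^{-r}\pi(\mathbf P^{r-2}).
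$$

The polynomial $T$ is supported on $r$-admissible colourings, so its degree in each $Y_e$ is at most $r-2$. Hence $T$ is the part of (8) with all $n_e<r$. In particular, $J_s(\zeta)=0$ unless $s$ is $r$-admissible.

Now compare the coefficients of $Y^{s+rt}$. If $J_sp_t=0$, then $J_{s+rt}=0$. Otherwise,
$$
J_{s+rt}\,\zeta^{\mathrm{wr}(s+rt)}\mu_{-2,s+rt}=p_t\,J_s\,\zeta^{\mathrm{wr}(s)}\rho_t\,\mu_{-2,s}.
$$
Put $\hat s_\nu=(-2-|s_\nu|,s_\nu)$. The multiplication rule of the tori gives $\varepsilon(s,t)=\zeta^{\kappa}$, where
$$
\kappa=\mathrm{wr}(s)-\mathrm{wr}(s+rt)+\sum_\nu\Big(r\,\Omega(\hat t_\nu,\hat s_\nu)-r^2\sum_{\alpha<\beta}\hat t_{\nu,\alpha}\hat t_{\nu,\beta}\Big).
$$
This integer is divisible by $r$. Thus $\varepsilon^4=1$, and $\varepsilon=1$ when $\zeta^r=1$.

The remaining case is $r$ odd and $q^r=-1$. Then the case already proved applies to $i\zeta$. By [GV2, Proposition 1.1], each $J_n$ lies in $A^{j}\,\mathbb Z[A^{\pm4}]$ for some integer $j$ depending on $n$. So $J_n(\zeta)$ and $J_n(i\zeta)$ differ by a fourth root of unity. This completes the proof. ∎

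## 6. Proof of Theorem 3

Let $L$ be the order of $\zeta$. Extend scalars in $\mathcal A$ to $\mathbb C[[h]]$ by setting $A=\zeta e^h$.

Let $\Sigma$ consist of all the elements $a^L$, $d^L$ and $z^L-1$, where $z$ is one of $w_\alpha,b,c,-\delta$, at any node or crossing. By (3) and the defining relations, the elements of $\Sigma$ are central modulo $h$. Let $\mathfrak m$ be the two-sided ideal generated by $\Sigma$ and $h$.

**Lemma 9.** $\langle\mathfrak m^{2m+1}\rangle\subset h^{m+1}\mathbb C[[h]]$.

*Proof.* It suffices to show that if a product in $\mathcal A$ has $j$ factors from $\Sigma$, then its value under $\langle\cdot\rangle$ is divisible by $h^{\lceil j/2\rceil}$. We use induction on $j$.

Exchanging one of these factors with a neighbour changes the product by $h$ times a product that still has at least $j-2$ factors from $\Sigma$. By induction, we may therefore move these factors freely.

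If one of them is $a^L$ or $d^L$, move it to the end at which $\pi$ kills it.

Otherwise, by linearity, we may assume that the product is $\prod_{i=1}^j(z_i^L-1)\,u$ with $u$ a basis element. By (2) and the definition of the functional, for $\lambda\in\{0,1\}^j$ we have
$$
\Big\langle\prod_iz_i^{L\lambda_i}\,u\Big\rangle=\langle u\rangle\,A^{Lf(\lambda)}=\langle u\rangle\,e^{hLf(\lambda)},
$$
where $f$ is an integer polynomial of degree at most $2$. The coefficient of $h^k$ is thus a polynomial in $\lambda$ of degree at most $2k$. The alternating sum over $\lambda\in\{0,1\}^j$ kills it when $2k<j$. ∎

Suppose we have $\mathbf Q\in\mathcal A[Y]$ and $\Delta\in\mathbb C[Y]$ such that
$$
\mathbf Q\,\mathbf P^2\equiv\Delta\pmod{\mathfrak m[Y]}.\tag{9}
$$
Lemma 9 gives
$$
\big\langle(\mathbf Q\mathbf P^2-\Delta)^{2m+1}\,\mathbf P^{-2}\big\rangle\equiv0\pmod{h^{m+1}}.
$$
In the binomial expansion, every term except $-\Delta^{2m+1}\mathbf P^{-2}$ is a polynomial in $Y$. By Theorem 1, $\Delta^{2m+1}Z^{(m)}$ is therefore a polynomial.

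**Any root of unity.** The algebra $\mathcal A/\mathfrak m$ is finite-dimensional over $\mathbb C$, being spanned by monomials with exponents in $\{0,\dots,L-1\}$. Let $\Delta$ be the determinant of left multiplication by $\mathbf P^2$ on $(\mathcal A/\mathfrak m)[Y]$. Then $\Delta(0)\ne0$, since $W(\emptyset)$ is invertible. The Cayley–Hamilton theorem supplies $\mathbf Q$ satisfying (9). So every $Z^{(m)}$ is rational.

**Odd order $L=r\ge3$.** Modulo $\mathfrak m$ we have
$$
a^r\equiv d^r\equiv0,\qquad w_\alpha^r\equiv b^r\equiv c^r\equiv1,\qquad \delta^r\equiv-1.
$$
Proposition 8 gives $\mathbf P^r\equiv P(Y^r)$. So (9) holds with $\mathbf Q=\mathbf P^{r-2}$ and $\Delta=P(Y^r)$. This proves part 2.

**The case $\zeta=1$.** Here $\mathbf P\equiv P$ modulo $\mathfrak m[Y]$. Apply Lemma 9 to $(\mathbf P-P)^{2m+1}\mathbf P^{-1}$ and to $(\mathbf P-P)^{2m+1}\mathbf P^{-2}$. Modulo $h^{m+1}$, it shows that both
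$$
P^{2m+1}\langle\mathbf P^{-1}\rangle\qquad\text{and}\qquad P^{2m+1}Z_A-(2m+1)P^{2m}\langle\mathbf P^{-1}\rangle
$$
are polynomials in $Y$. Multiplying the second by $P$ and using the first proves part 1.

**Sharpness.** For the unknot with framing $1$, we have $J_n=A^{n(n+2)}[n+1]$ and $P=1-Y$.

At $\zeta=1$, the coefficient of $h^m$ in $J_n$ is a polynomial in $n$ of degree exactly $2m+1$. At $\zeta$ of odd order $r\ge3$, its restriction to $n\in r\mathbb N$ is a polynomial of degree exactly $2m$. So the exponents $2m+2$ and $2m+1$ are needed. ∎
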